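# Optimal Noise and Optimal Gap for Sparse Vector Between Thresholds

Claude

*Autonomous unpublished manuscript*

## Abstract

The Between Thresholds variant of Sparse Vector reports up to $M$ adaptive queries whose noisy answers land in a noisy interval. The privacy theorem of Barthe, Fong, Gaboardi, Grégoire, Hsu and Strub (CCS 2016) prescribes the query noise and requires a large gap between the thresholds. We determine the best possible form of this theorem. For discrete Laplace noise we identify both the least query noise and the least gap, with upper and lower bounds that match as $\delta\to0$, uniformly in $M$. At the original noise level, no gap is needed unless $\delta<2e^{-100M}$. With continuous Laplace noise the gap is never needed, and the algorithm satisfies pure differential privacy. The analysis also gives the optimal noise for ordinary Sparse Vector when its threshold is sampled only once.

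## 1 Introduction

Differential privacy [5] normally charges an analyst for every question asked. The Sparse Vector technique [6, 7] avoids this: it compares a stream of noisy answers with a noisy threshold, and pays only for the queries that pass. The Between Thresholds algorithm of Bun, Steinke and Ullman [3] replaces the threshold by an interval. Barthe et al. [1] study a version, $\mathsf{ASV}_{\mathrm{bt}}$, that samples the interval once and runs until $M$ queries have landed in it. Their main theorem uses query noise of order $\sqrt{M\ln(1/\delta)}/\epsilon$ and assumes that the thresholds are far apart.

The target-charging technique of Cohen and Lyu [4] needs no gap once $M$ is at least of order $\ln(1/\delta)$. It makes no use of the threshold noise, however, and for much smaller $M$ it calls for more query noise than [1]. This leaves three questions.

- *The gap.* Is a gap necessary, and how large must it be?
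- *The noise.* What is the least query noise for each $M$, including the constant?
- *Pure privacy.* Can $\delta$ be zero?

We answer all three (§2). After some preliminaries (§3), we develop the following tools.

- A composition principle that needs only a bound on the *posterior mean* of the total privacy cost, given the output (§4).
- An integration by parts over the threshold noise, which supplies this bound without assuming a gap (§5).
- A tail bound for the narrowest intervals, where discrete and continuous noise behave differently (§6).

We combine them to prove privacy (§7) and give matching attacks (§8). We close with related work (§9) and open problems (§10).

## 2 The algorithm and the main theorems

Let $\mathcal L_\lambda(t)$ have mass or density proportional to $e^{-\lambda|z-t|}$, so a larger rate means less noise. The algorithm has a threshold rate $\kappa$ and a query rate $\lambda$.

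```
ASV_bt(a, b, M, N, d):
  i ← 0;  l ← [];  sample u from L_κ(0)
  while i < N and |l| < M:
      q ← Adversary(l);  sample S from L_λ(q(d))
      if a − u ≤ S ≤ b + u then l ← i :: l
      i ← i + 1
  return l
```

A query is a *hit* if its index enters $l$, and a *miss* otherwise. In the *discrete* version, thresholds, answers and noise are integers. In the *continuous* version they are real. We call the algorithm $(\epsilon,\delta)$-*private* if it is $(\epsilon,\delta)$-differentially private for every $N$ and every stateful adversary asking $1$-sensitive queries.

Throughout, $L=\ln(2/\delta)$. The theorem of [1] concerns the discrete version with $\epsilon,\delta\in(0,1)$ and

$$\kappa=\frac\epsilon2,\qquad \lambda=\frac{\epsilon}{12\sqrt{2ML}}. \tag{1}$$

It asserts $(\epsilon,\delta)$-privacy when $b-a\ge\frac4\epsilon L+\frac2\lambda\ln\frac4{3\lambda}$. Our first result replaces the second term by a negative one.

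**Theorem 1.** *Let $\epsilon,\delta\in(0,1)$ and take the rates (1). The discrete algorithm is $(\epsilon,\delta)$-private for all $a\le b$ with*

$$b-a\ \ge\ \frac4\epsilon\left(L-10\sqrt{ML}\right).$$

*In particular, no gap is needed when $\delta\ge2e^{-100M}$.*

To state the optimal parameters, define

$$I(z)=\tfrac{1+z}2\ln(1+z)+\tfrac{1-z}2\ln(1-z),\qquad J(z)=z-\ln(1+z).$$

Let $R(s)=s\,I(\epsilon/s)$ for $s>\epsilon$, and $R(s)=\infty$ for $s\le\epsilon$. For $\kappa<\epsilon$, set

$$G(\lambda)=\frac{R(\kappa+2M\lambda)}\lambda,\qquad \lambda_*=\max\{\lambda:G(\lambda)\ge L\},$$

$$\Gamma=M\,J\!\left(\frac\epsilon{M\lambda}\right),\qquad \gamma_*=\frac2\kappa\,(L-\Gamma).$$

Here $G$ is the Chernoff exponent for a sum of $2M+\kappa/\lambda$ fair steps of size $\pm\lambda$ to exceed $\epsilon$.

**Theorem 2 (main).** *Fix $0<\kappa<\epsilon\le1$ and $\eta\in(0,1)$. There is $\delta_0>0$ such that the following hold for the discrete algorithm, for all $\delta<\delta_0$, $M\ge1$, $\lambda\in(0,1]$ and $a\le b$.*

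1. *If $\lambda\le(1-\eta)\lambda_*$ and $b-a\ge\gamma_*+\eta L$, it is $(\epsilon,\delta)$-private.*
2. *If $b-a\le\gamma_*-\eta L$, it is not $(\epsilon,\delta)$-private.*
3. *If $\lambda\ge(1+\eta)\lambda_*$, it is not $(\epsilon,\delta)$-private for any sufficiently large $b-a$.*

Up to the slack $\eta$, this decides every statement of the form proved in [1], namely "rate $\lambda$ is private whenever $b-a\ge\gamma$". The optimal rate has two simple regimes:

$$\lambda_*=\frac{\epsilon-\kappa}{2M}\ \text{ if }\ M\le\frac{(1-\kappa/\epsilon)L}{2\ln2},\qquad\quad \lambda_*\sim\frac\epsilon{2\sqrt{ML}}\ \text{ as }\ M/L\to\infty.$$

Compared with (1), the noise is smaller by a factor $3\sqrt{2L/M}$ in the first regime and $6\sqrt2$ in the second.

The need for a gap comes entirely from discreteness. Write $\Psi(g)=e^{-g-1}/g$ and $\Psi(\infty)=0$.

**Theorem 3.** *Let $\kappa,\lambda>0$ and $s_0=\max(\kappa,2\lambda)+2M\lambda$. For all real $a,b$, the continuous algorithm is $(s_0,0)$-private. For every $\epsilon>0$, it is*

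$$\big(\epsilon,\ (e^\epsilon-1)\,\Psi(R(s_0)/\lambda)\big)\text{-private}.$$

*In particular, it is $(\epsilon,\delta)$-private whenever $2\lambda\le\kappa<\epsilon\le1$, $\delta\in(0,1)$ and $\lambda\le\lambda_*$.*

*Conversely, Theorem 2(3) holds for continuous noise, and no pure guarantee below $\kappa+2M\lambda$ holds for all $a,b$.*

*The same statements hold for ordinary Sparse Vector ($a=-\infty$), with $s_0=\kappa+2M\lambda$ and without the condition $2\lambda\le\kappa$.*

## 3 Background

### 3.1 Mathematical preliminaries

We have $I(z)=\max_\theta(\theta z-\ln\cosh\theta)$, attained at $\theta=\operatorname{artanh}z$, and $z^2/2\le I(z)\le z^2$. So $R$ and $G$ are nonincreasing, and

$$\epsilon^2/(2s)\le R(s)\le\epsilon^2/s\qquad(s>\epsilon). \tag{2}$$

The formula $J(z)=z^2\int_0^1\frac{t\,dt}{1+tz}$ shows that $J(z)/z$ increases and $J(z)/z^2$ decreases. Hence $\sqrt J$ is subadditive and, for $c,z>0$,

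$$\frac{z^2}{2(1+z)}\le J(z)\le\min\Big(z,\frac{z^2}2\Big),\qquad \min(c,c^2)\le\frac{J(cz)}{J(z)}\le\max(c,c^2). \tag{3}$$

We write $z_+=\max(z,0)$. For $\theta,\mu>0$,

$$z_+\le(\mu/\theta)\,e^{\theta z/\mu-1}. \tag{4}$$

### 3.2 Windows and transcripts

Fix adjacent databases $d_0,d_1$. By conditioning on its coins, we may assume the adversary is deterministic. The output is then equivalent to the *transcript* $y$ of hits and misses, which ranges over a finite set. The $j$-th query depends only on $y_{<j}$. Let $x_j^0,x_j^1$ be its answers on the two databases, minus $(a+b)/2$.

The *half-width* of the noisy window is $h=(b-a)/2+u$ in the continuous case and $h=(b-a+1)/2+u$ in the discrete case. Its mass or density is $\pi$. If the query noise $\nu$ has mass or density $f$, a query with centered answer $x$ is a hit with probability

$$P(h,x)=\Pr[\,|x+\nu|<h\,].$$

This vanishes for $h\le0$. In the discrete case $h\pm x\in\mathbb Z+\frac12$.

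### 3.3 Scores

We interpolate between the databases with a parameter $r\in[0,1]$. Given $h$ and the past, let query $j$ be a hit with probability

$$p_j=\begin{cases}P\big(h,(1-r)x_j^0+rx_j^1\big)&\text{(continuous)},\\ (1-r)P(h,x_j^0)+rP(h,x_j^1)&\text{(discrete)}.\end{cases}$$

Set $\mu=\lambda$ in the first case and $\mu=e^\lambda-1$ in the second. Shifting Laplace noise by $z$ changes any probability by a factor of at most $e^{\lambda|z|}$. So the derivative $\dot p_j=\partial_rp_j$ satisfies

$$|\dot p_j|\le\mu\min(p_j,1-p_j).$$

The *score* $X_j$ is $-\dot p_j/p_j$ on a hit and $\dot p_j/(1-p_j)$ on a miss. Given $h$ and the past it has mean zero, and $|X_j|\le\mu$. Put

$$X=\sum_jX_j,\qquad V=\sum_j|X_j|.$$

Let $\ell(h)$ be the probability of $y$ given $h$, and let $W_r(y)$ be its average over $h$. Thus $W_0$ and $W_1$ are the two output distributions. Expectations refer to the joint law of $(h,y)$ at parameter $r$. Since $X=-\partial_r\ln\ell(h)$,

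$$-\partial_rW_r(y)=W_r(y)\,\mathbb E[X\mid y].$$

## 4 Composition with a hidden threshold

The total cost $V$ can be large, because the number of misses is unlimited. But the adversary never sees $h$. We may therefore subtract from $X$ any quantity whose posterior mean is nonpositive.

**Lemma 4.** *Suppose that for each $r$ there is $U=U(h,y)$ with $\mathbb E[U\mid y]\le0$ for all $y$, and $\mathbb E(X-U-\epsilon)_+\le\beta$. Then every event $E$ satisfies*

$$W_0(E)-e^\epsilon W_1(E)\le\beta\,(e^\epsilon-1)/\epsilon.$$

*Proof.* Differentiating $e^{r\epsilon}W_r(E)$ gives

$$W_0(E)-e^\epsilon W_1(E)=\int_0^1e^{r\epsilon}\sum_{y\in E}W_r(y)\big(\mathbb E[X\mid y]-\epsilon\big)\,dr.$$

Now use $\mathbb E[X\mid y]-\epsilon\le\mathbb E[(X-U-\epsilon)_+\mid y]$. ∎

We will subtract a multiple of $V-s$. The next lemma shows that the result has the tail of a random walk with $s/\mu$ steps.

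**Lemma 5.** *For each $s>0$ there is $t\in(0,1]$, depending only on $s$ and $\epsilon$, such that for every $h$,*

$$\mathbb E\big[(X-t(V-s)-\epsilon)_+\mid h\big]\le\epsilon\,\Psi(R(s)/\mu).$$

*Proof.* If $s\le\epsilon$, take $t=1$ and use $X\le V$. Otherwise let $\theta=\operatorname{artanh}(\epsilon/s)$ and $t=(\ln\cosh\theta)/\theta$. For $|z|\le1$, Bernoulli's inequality gives

$$e^{\theta(z-t|z|)}=(1+\operatorname{sign}(z)\tanh\theta)^{|z|}\le1+z\tanh\theta.$$

Apply this to each $X_j/\mu$. The product of the right-hand sides is a martingale with mean one, so $\mathbb E[e^{\theta(X-tV)/\mu}\mid h]\le1$.

By (4), the expectation in the lemma is at most $(\mu/\theta)e^{-g-1}$, where $g=\theta(\epsilon-ts)/\mu=R(s)/\mu$. Since $g\le\theta\epsilon/\mu$, we have $\mu/\theta\le\epsilon/g$. ∎

## 5 Paying for misses

It remains to bound the posterior mean of $V$. A costly miss is evidence that the window is narrow, and a hit is only limited evidence that it is wide. The prior on $h$ limits how far this evidence can be out of balance.

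### 5.1 Continuous noise

**Lemma 6.** *In the continuous version, $\mathbb E[V\mid y]\le s_0$ for every $y$ and $r$.*

*Proof.* For $h>0$, let $\tau=\tanh(\lambda h)$. We claim

$$|\partial_xP|\le\tau\,\partial_hP\le\lambda P. \tag{5}$$

We have $\partial_hP=f(h+x)+f(h-x)$ and $\partial_xP=f(h+x)-f(h-x)$. The two densities are within a factor $e^{2\lambda h}$ of each other, which gives the first inequality.

For $|x|\ge h$ we have $P=e^{-\lambda|x|}\sinh(\lambda h)$, and the second inequality is an equality. For $|x|<h$ we have $P=1-e^{-\lambda h}\cosh(\lambda x)$. Then $\partial_hP=\lambda(1-P)$ and $P\ge\tau/(1+\tau)$, which proves the claim.

By (5), a miss has $|X_j|\le-\tau\,\partial_h\ln(1-p_j)$, and a hit has $|X_j|\le\lambda\le2\lambda-\tau\,\partial_h\ln p_j$. There are at most $M$ hits, so

$$V\le2M\lambda-\tau\,\partial_h\ln\ell.$$

For $h\le0$ we have $V=0$. Now integrate by parts. The boundary terms vanish because $\tau(0)=0$ and $\pi(\infty)=0$, so

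$$-\int_0^\infty\pi\tau\,\partial_h\ell=\int_0^\infty(\pi\tau)'\,\ell\le\int_0^\infty\big(\kappa\tau+\lambda(1-\tau^2)\big)\,\pi\ell.$$

Finally, $\kappa\tau+\lambda(1-\tau^2)\le\kappa\tau+2\lambda(1-\tau)\le\max(\kappa,2\lambda)$. ∎

*Proof of the upper bounds in Theorem 3.* Apply Lemmas 4 and 5 with $U=t(V-s_0)$. The choice $\epsilon=s_0$ gives pure privacy. If $2\lambda\le\kappa<\epsilon\le1$ and $\lambda\le\lambda_*$, the additive term is at most $(e-1)\Psi(L)\le\delta$.

For $a=-\infty$, use $u$ in place of $h$. Then (5) holds with $\tau\equiv1$, and integration over the whole line gives $\mathbb E[V\mid y]\le\kappa+2M\lambda$. ∎

### 5.2 Discrete noise

On the lattice we sum by parts instead. This works once the window is moderately wide. Define

$$\sigma_h=\frac{\sinh\lambda(h-1)}{\sinh\lambda h},\qquad C_h=\frac{e^{2\lambda h}-1}{e^{\lambda(2h-1)}+1}.$$

The following estimates replace (5); the calculation is in the appendix.

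**Lemma 7.** *In the discrete version, for $h\ge2$:*

- (a) $|P(h,x\pm1)-P(h,x)|\le C_h\,\big(P(h,x)-P(h-1,x)\big)$;
- (b) $P(h-1,x)\ge\sigma_hP(h,x)$;
- (c) $1-P(h-1,x)\le e^\lambda(1-P(h,x))$;
- (d) $C_h(1-\sigma_h)=\mu$, $\ \sigma_h^{-1}\le e^\lambda\frac h{h-1}$, $\ C_h\le e^\lambda\min(1,\lambda h)$, and $C_{h+1}-C_h\le\lambda e^\lambda$.

For an integer $K\ge2$, put

$$s_1=e^{3\lambda}\Big(\kappa+\lambda\Big(2M+1+\frac M{K-1}\Big)\Big),\qquad B=\mu e^\lambda\Big(K+\frac12\Big).$$

**Lemma 8.** *For every $y$ and $r$,*

$$\mathbb E\big[(V-s_1)\mathbf 1_{h\ge K}-B\,\mathbf 1_{0<h<K}\ \big|\ y\big]\le0.$$

*Proof.* Let $h\ge K$ and $c_h=\mu C_h/\lambda$. Write $p$ and $p^-$ for the values of $p_j$ at $h$ and $h-1$. Parts (a)–(c) hold at both $x_j^0$ and $x_j^1$, and so they pass to the mixture:

$$|\dot p_j|\le C_h(p-p^-),\qquad p^-\ge\sigma_hp,\qquad p-p^-\le\mu(1-p).$$

Since $\ln(1+z)\ge\lambda z/\mu$ on $[0,\mu]$, a miss has

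$$|X_j|\le c_h\ln\frac{1-p^-}{1-p}.$$

For a hit, $c_h\ln(p/p^-)\le c_h(1-\sigma_h)/\sigma_h=\mu^2/(\lambda\sigma_h)$. Summing over the queries,

$$V\le M\Big(\mu+\frac{\mu^2}{\lambda\sigma_h}\Big)+c_h\ln\frac{\ell(h-1)}{\ell(h)}.$$

Let $w=\pi\ell$. The last logarithm is at most $\kappa+w(h-1)/w(h)-1$. If $h_1\le K+\frac12$ is the first lattice point with $h_1\ge K$, then

$$\sum_{h\ge h_1}c_h\big(w(h-1)-w(h)\big)=c_{h_1}w(h_1-1)+\sum_{h\ge h_1}(c_{h+1}-c_h)\,w(h).$$

By (d) and $\mu\le\lambda e^\lambda$, we have $c_{h_1}\le B$ and

$$M\Big(\mu+\frac{\mu^2}{\lambda\sigma_h}\Big)+\kappa c_h+(c_{h+1}-c_h)\le s_1.$$

Hence $\sum_{h\ge K}w(h)(V-s_1)\le B\,w(h_1-1)$. Since $0<h_1-1<K$, the lemma follows. ∎

### 5.3 Reporting the side

The algorithm of [3] also reports whether a miss lies below or above the window. With a gap, the same rate $\lambda_*$ suffices for this larger output. It is also necessary, since the larger output determines $l$.

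**Proposition 9.** *Let $0<\kappa<\epsilon\le1$, $\delta,\eta\in(0,1)$ and $\lambda\le(1-\eta)\lambda_*$. The continuous algorithm that also reports sides is $(\epsilon,\delta)$-private if*

$$b-a\ge\frac{\ln(1/\eta)}\lambda+\frac{2(L+1)}\kappa+2.$$

*Proof.* Define each score as $-\partial_r$ of the log-probability of the observed outcome. Lemmas 4 and 5 hold with the same proofs.

Let $K=\ln(1/\eta)/(2\lambda)$, so that $1+\coth(\lambda K)=2/(1-\eta)$. The probability of either kind of miss depends only on $h+x$ or only on $h-x$. Its score is therefore at most $-\partial_h$ of its log-probability, in absolute value. For hits, (5) gives $\partial_h\ln p_j\le\lambda\coth(\lambda h)$. So for $h\ge K$,

$$V\le\frac{2M\lambda}{1-\eta}-\partial_h\ln\ell.$$

Let $\chi(h)=\min(1,(h-K)_+)$, and replace $\pi$ by the sub-probability density $\pi\chi$. This discards mass at most $m=\Pr[h<K+1]\le\frac12e^{-L-1}$.

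Put $s=\kappa+2M\lambda/(1-\eta)$. Integration by parts shows that $V-s-\chi'/\chi$ has nonpositive posterior mean. Take $U$ to be $t$ times this quantity. The term $\chi'/\chi$ contributes at most $\int\pi\chi'\le m$ to $\beta$ in Lemma 4. Since $R(s)/\lambda\ge L$, the total additive term is at most

$$(e^\epsilon-1)\Psi(L)+\Big(1+\frac{e^\epsilon-1}\epsilon\Big)m\le2e^{-L}=\delta.\qquad∎$$

## 6 Narrow windows

When $h<K$ we do not use the threshold noise. Hits are then rare, and the privacy loss behaves like the time of the $M$-th arrival of a Poisson process.

**Lemma 10.** *Fix $h>0$ and $\omega\in(0,1)$, and suppose that always $p_j/(1-p_j)\le\omega$. Then for $B\ge0$,*

$$\mathbb E[(X+B-\epsilon)_+\mid h]\le\epsilon\,e^{B/\mu}\,\Psi\Big((1-\omega)\,M\,J\Big(\frac\epsilon{M\mu}\Big)\Big).$$

*Proof.* Set

$$n=\frac\epsilon\mu,\qquad\varphi=\frac n{n+M},\qquad\theta=\frac{\ln(1+\omega\varphi)}\omega,\qquad\rho=\frac{e^{-\theta}}{1-\varphi}.$$

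Then $\theta\le\varphi<1$ and $\rho\ge1$. We claim that, given $h$ and the past,

$$\mathbb E\big[e^{\theta X_j/\mu}\rho^{-\mathbf 1[\text{hit}]}\big]\le1. \tag{6}$$

Write $p=p_j$, $v=|\dot p_j|/(\mu p)\in[0,1]$ and $z=pv/(1-p)\in[0,\omega]$.

If $\dot p_j\ge0$, then $X_j/\mu$ is $-v$ on a hit and $z$ on a miss. By convexity, $e^{\theta z}\le1+\varphi z$ and $e^{-\theta v}/\rho\le1-\varphi v$, since both inequalities hold at the endpoints. Averaging them gives (6).

If $\dot p_j<0$, the signs are reversed. With $\psi=(1-e^{-\theta\omega})/\omega\le\varphi$, convexity gives $e^{-\theta z}\le1-\psi z$. It remains to show $e^{\theta v}/\rho\le1+\psi v$, and it suffices to check $v=1$. That case reads

$$\ln(1+\psi)-\ln(1-\varphi)\ge2\theta.$$

View $\psi$ and $\varphi=(e^{\theta\omega}-1)/\omega$ as functions of $\theta$. Both sides vanish at $\theta=0$, and the derivative of the left side is

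$$\frac{e^{-\theta\omega}}{1+\psi}+\frac{e^{\theta\omega}}{1-\varphi}\ge\frac2{\sqrt{(1+\psi)(1-\varphi)}}\ge2.$$

This proves (6).

There are at most $M$ hits, so $\mathbb E[e^{\theta X/\mu}\mid h]\le\rho^M$. Let $g=\theta n-M\ln\rho\le\theta n$. Using $\theta\ge\varphi-\omega\varphi^2/2$ and (3),

$$g\ge MJ(n/M)-\frac{\omega n^2}{2(n+M)}\ge(1-\omega)MJ(n/M).$$

By (4), the expectation in the lemma is at most $(\mu/\theta)e^{B/\mu}e^{-g-1}\le\epsilon e^{B/\mu}\Psi(g)$. ∎

## 7 Proving privacy for $\mathsf{ASV}_{\mathrm{bt}}$

We now combine the wide and narrow windows into an explicit bound.

**Proposition 11.** *Let $\kappa\le1$ and $\epsilon>0$, and let $K\ge2$ be an integer with $\lambda K<1/2$. Put*

$$G_1=\frac{R(s_1)}\mu,\qquad G_2=\frac{1-2\lambda K}{1-\lambda K}\,M\,J\Big(\frac\epsilon{M\mu}\Big).$$

*The discrete algorithm is $(\epsilon,\delta')$-private for*

$$\delta'=(e^\epsilon-1)\Big(\Psi(G_1)+e^{3K-\kappa(b-a)/2}\,\Psi(G_2)\Big).$$

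*Proof.* In Lemma 4, take $U$ to be $t$ times the variable in Lemma 8, with $t$ from Lemma 5 for $s=s_1$. Values $h\le0$ contribute nothing, and Lemma 5 handles $h\ge K$.

For $0<h<K$, the window contains $2h$ integers, each of noise mass at most $\lambda/2$. So $p_j\le\lambda K$, and Lemma 10 applies with $\omega=\lambda K/(1-\lambda K)$. The Laplace tail bound gives

$$\Pr[h<K]\le e^{\kappa(K-1)-\kappa(b-a)/2}. \tag{7}$$

Finally, $\kappa(K-1)+B/\mu\le3K$ because $\lambda<1/4$. ∎

When $\lambda$ is not small, we use the shift argument of [1, 3] instead.

**Proposition 12.** *For every integer $K\ge2$, the discrete algorithm is*

$$\Big(\kappa+2M\lambda+M\ln\tfrac K{K-1},\ \ e^{\kappa K-\kappa(b-a)/2}\Big)\text{-private}.$$

*Proof.* For $h\ge K$, compare the run on $(d_0,h)$ with the run on $(d_1,h-1)$. The prior mass drops by a factor of at most $e^\kappa$. Each miss is at least as likely in the second run, by inclusion of the windows. By Lemma 7(b,d), each hit loses a factor of at most $e^{2\lambda}K/(K-1)$. The values $h<K$ are covered by (7). ∎

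**Proof of Theorem 1.** Apply Proposition 11 with $K=2$. Here $\lambda<0.071$, $\mu\le1.037\lambda$ and $\epsilon^2=288ML\lambda^2$. We show that each of the two terms of $\delta'$ is at most $e^{-L}=\delta/2$.

*Wide windows.* We have $s_1\le0.62\epsilon+5M\lambda$. If $s_1\le\epsilon$, the first term vanishes. Otherwise $s_1\le13.2M\lambda$, and (2) gives $G_1\ge10L$, which suffices.

*Narrow windows.* Let $m=\min(L,\sqrt{ML})\ge\ln2$. Since $\epsilon/\mu\ge16.3\sqrt{ML}$, (3) gives

$$G_2\ge0.834\,J(16.3)\,m\ge11.2\,m\ge7.76.$$

So the second term is at most $\exp(3.5-\epsilon(b-a)/4-G_2)$. By the hypothesis on $b-a$, it suffices to show

$$11.2\,m\ge\min(L,10\sqrt{ML})+3.5.$$

If $m\ge3$, this holds because the minimum is at most $10m$. If $m<3$, it holds because $L\le3m$ and $m\ge\ln2$. ∎

**Proof of Theorem 2(1).** If the claim failed, there would be a sequence of counterexamples with $\delta\to0$ along which $\lambda$ converges. Put $\lambda'=\lambda/(1-\eta)$, so that $G(\lambda')\ge L$. The gap hypothesis reads

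$$\kappa(b-a)/2+\Gamma\ge(1+\kappa\eta/2)L. \tag{8}$$

*The limit of $\lambda$ is positive.* By (2), $G(\lambda')$ is either infinite or at most $\epsilon/\lambda'$. So it is eventually infinite, that is, $\kappa+2M\lambda'\le\epsilon$. Hence $M$ is bounded and $\kappa+2M\lambda\le\epsilon-\eta(\epsilon-\kappa)$. Also $\Gamma\le\epsilon/\lambda$ is bounded. By (8), Proposition 12 with a large constant $K$ gives $(\epsilon,\delta)$-privacy, a contradiction.

*The limit of $\lambda$ is zero.* Apply Proposition 11 with $K\to\infty$ so slowly that $\lambda K\to0$ and $K=o(L)$. Then $s_1=(1+o(1))(\kappa+2M\lambda)$.

If $s_1\le\epsilon$, then $G_1=\infty$. Along the terms with $s_1>\epsilon$, the product $M\lambda$ is bounded below, so eventually $s_1\le\kappa+2M\lambda'$ and $\mu\le\lambda'$. In both cases $G_1\ge L$.

Next, either $2M\lambda\le\epsilon$, or $L\le G(\lambda)\le\epsilon^2/(2M\lambda^2)$. Thus $M\lambda^2\to0$, and (3) gives

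$$\Gamma\ge\frac{\epsilon^2}{2(M\lambda^2+\epsilon\lambda)}\to\infty,\qquad G_2\ge(1-o(1))\,\Gamma.$$

By (8), eventually $\kappa(b-a)/2+G_2\ge L+3K$. Both terms of $\delta'$ are then at most $e^{-L}$, again a contradiction. ∎

## 8 Optimality

The attacks use one pair of adjacent databases and nonadaptive queries.

### 8.1 The gap

A discrete window has a smallest nonzero width, and at that width a long wait for hits cannot be explained by a narrower window.

**Proof of Theorem 2(2).** Repeat one query whose centered answer is $x$ on $d_0$ and $x-1$ on $d_1$. Let $h_{\min}\in\{\frac12,1\}$ be the least positive value of $h$. Its mass is at least $\tanh(\kappa/2)e^{-\kappa(b-a)/2}$.

For $\xi>0$, put $z=M+(\epsilon+\xi)/\lambda$ and $T=\lceil z/P(h_{\min},x)\rceil$. Let $E$ be the event that the first $T$ queries give fewer than $M$ hits, while the whole run gives at least one.

For $0<h<x$, we have $P(h,x)=e^{-\lambda x}\sinh(\lambda h)/\cosh(\lambda/2)$ and $P(h,x-1)=e^\lambda P(h,x)$. Let $z_h=z\sinh(\lambda h)/\sinh(\lambda h_{\min})\ge z$. Send $N\to\infty$ and then $x\to\infty$. Dominated convergence gives

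$$W_i(E)\to\sum_{h>0}\pi(h)\Pr[\mathrm{Poi}(e^{i\lambda}z_h)<M],\qquad i=0,1.$$

At each $k<M$, the ratio of the second Poisson mass to the first is

$$e^{\lambda k-(e^\lambda-1)z_h}\le e^{\lambda M-\lambda z}=e^{-\epsilon-\xi}.$$

Hence the limit of $W_0(E)-e^\epsilon W_1(E)$ is at least

$$(1-e^{-\xi})\tanh(\kappa/2)\,e^{-\kappa(b-a)/2}\Pr[\mathrm{Poi}(z)<M]. \tag{9}$$

Let $\Gamma'=MJ(z/M-1)$, which is at most $(1+\xi/\epsilon)^2\Gamma$ by (3). By Lemma 14 in the appendix, the Poisson probability is at least $\exp(-\Gamma'-O(1+\sqrt{\Gamma'}))$.

The hypothesis says that $\kappa(b-a)/2+\Gamma\le(1-\kappa\eta/2)L$. Fix $\xi$ with $(1+\xi/\epsilon)^2(1-\kappa\eta/2)<1$. Then (9) exceeds $\delta$ for all small $\delta$, uniformly in $M$ and $\lambda$. ∎

### 8.2 The noise

Here we treat both versions at once. For fixed $N$ and queries, the transcript laws converge as $a\to-\infty$. A strict violation of privacy at $a=-\infty$ therefore persists for all large gaps, so we take $a=-\infty$.

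In this subsection $\pi$ is the law of $u$, and sums over $u$ are integrals in the continuous case. Let $F(u)=\Pr[\nu\le u+\frac12]$. This function is log-concave, and $1-F(u)=F(-1-u)$.

A *plus query* has answers $(b,b+1)$ on $(d_0,d_1)$, and a *minus query* has answers $(b+1,b)$. In the continuous case, subtract $\frac12$ from all these answers. The hit probabilities are $(F(u),F(u-1))$ for a plus query and $(F(u-1),F(u))$ for a minus query.

**Lemma 13.** *If $\epsilon<\kappa+2M\lambda$, some adversary and transcript $y$ satisfy $W_0(y)>e^\epsilon W_1(y)$.*

*Proof.* Ask $T$ minus queries and then $M$ plus queries. Let $y$ consist of $T$ misses followed by $M$ hits. Shifting $u$ by one in the sum for $W_1(y)$ gives

$$\frac{W_1(y)}{W_0(y)}=\mathbb E\left[\frac{\pi(u-1)F(u-2)^M}{\pi(u)F(u)^M}\ \middle|\ y\right],$$

where the posterior is taken under $d_0$. The fraction is at most $e^\kappa$, and it equals $e^{-\kappa-2M\lambda}$ for $u\le-1$. The posterior is proportional to $\pi(u)(1-F(u-1))^TF(u)^M$, so its mass on $u>-1$ tends to zero as $T\to\infty$. ∎

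This proves the converse for pure privacy in Theorem 3. For approximate privacy we use an attack that behaves like $2M+\kappa/\lambda$ biased coins. It mixes the two kinds of query so that the posterior of $u$ stays near zero.

**Proof of Theorem 2(3), for both versions.** Again take a sequence of counterexamples with $\delta\to0$ and $\lambda\to\lambda_\infty$.

*The case $\lambda_\infty>0$.* Since $\lambda_*\ge(\epsilon-\kappa)/(2M)$, we have $\kappa+2M\lambda\ge\epsilon+\eta(\epsilon-\kappa)$. Pass to a subsequence on which $M'=\min(M,\lceil1/\lambda_\infty\rceil)$ is constant. Then $\kappa+2M'\lambda_\infty>\epsilon$. Apply Lemma 13 with $M'$ and $\lambda_\infty$. By continuity in $\lambda$, the difference $W_0(y)-e^\epsilon W_1(y)$ is eventually bounded below by a positive constant, which exceeds $\delta$.

From now on assume $\lambda\to0$.

*Parameters.* Put $\lambda'=\lambda/(1+\eta/2)>\lambda_*$ and $s'=\kappa+2M\lambda'$. Then $s'>\epsilon$ and $R(s')<\lambda'L$. Fix $\xi\in(0,\eta/2)$ so small that $(\eta/2-\xi)(\epsilon-\kappa)\ge3\xi$, and set

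$$\epsilon'=(1+\xi)\epsilon,\quad\kappa'=(1-\xi)\kappa,\quad s=\min\Big((1+\xi)s',\ 2+\frac1{\lambda\sqrt L}\Big),\quad\beta=\frac{\epsilon'}s<1.$$

For some constant $c>0$, we eventually have

$$\lambda s\to0,\qquad s-\kappa'\le2M\lambda-\xi,\qquad (s/\lambda)\,I(\beta)\le(1-c)L. \tag{10}$$

The middle inequality follows from $2M\lambda'>\epsilon-\kappa$ and the choice of $\xi$. In the last one, the left side is at most $(1+\xi)L/(1+\eta/2)$ or $4\sqrt L$, according to which term attains the minimum.

*The attack.* Ask $n_+$ plus queries and $n_-$ minus queries, where

$$n_\pm=\Big\lfloor\frac s{2\lambda}\Big(1\mp\frac{\kappa'}{\epsilon'}\Big)\Big\rfloor,\qquad n=n_++n_-.$$

Note that $n\lambda^2\to0$. Call an outcome *favorable* if it is a hit on a plus query or a miss on a minus query. For a sequence of $n$ outcomes, define

$$\Lambda=\lambda\,(\#\text{favorable}-\#\text{unfavorable}),\qquad D=\lambda\,(\#\text{misses}-\#\text{hits}).$$

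With $\zeta=\xi\kappa/2$, let $E$ be the set of sequences with $|\Lambda-\epsilon'|\le\zeta$ and $|D-\kappa'|\le\zeta$. By (10), such a sequence has at most $(s-\kappa'+\zeta)/(2\lambda)<M$ hits. So it is a valid transcript for $N=n$.

*The event is likely enough.* Write $\ell_i(\cdot\mid u)$ for the likelihood on $d_i$. Under $\ell_0(\cdot\mid0)$, the outcomes are independently favorable with probability $F(0)=(1+\beta_0)/2$, where $0<\beta_0=O(\lambda)$.

Let $Q$ instead make them favorable with probability $(1+\beta)/2$. Under $Q$, the means of $\Lambda$ and $D$ are $\epsilon'+O(\lambda)$ and $\kappa'+O(\lambda)$. Their variances are at most $n\lambda^2$, so $Q(E)\to1$. Moreover,

$$\mathrm{KL}\big(Q\,\|\,\ell_0(\cdot\mid0)\big)=n\Big(I(\beta)-\beta\operatorname{artanh}\beta_0-\tfrac12\ln(1-\beta_0^2)\Big)\le(1-c)L+o(1).$$

By data processing, this divergence is at least $Q(E)\ln(1/\ell_0(E\mid0))-\ln2$. Hence

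$$\ell_0(E\mid0)\ge e^{-(1-c+o(1))L}. \tag{11}$$

*The threshold noise does not hide the event.* For bounded $u$, we have $F(u)=\frac12+\frac\lambda2(u+\frac12)+O(\lambda^2)$. So, uniformly for $y\in E$ and bounded $u$,

$$\ln\frac{\ell_i(y\mid u)}{\ell_i(y\mid0)}=-Du+O(n\lambda^2),\qquad i=0,1.$$

The left side is concave in $u$. For all $|u|\ge1$ it is therefore at most $(\kappa'+\zeta+o(1))|u|$. Since $\kappa'+\zeta<\kappa$, the tails in $u$ are uniformly negligible, and uniformly on $E$,

$$W_i(y)=(1+o(1))\,\ell_i(y\mid0)\sum_u\pi(u)e^{-Du}.$$

The sum is the same for both databases, and it is at least one by Jensen's inequality. Also

$$\ln\frac{\ell_0(y\mid0)}{\ell_1(y\mid0)}=\frac\Lambda\lambda\ln\frac{F(0)}{F(-1)}=(1+o(1))\Lambda,\qquad\Lambda\ge\epsilon'-\zeta>\epsilon.$$

Thus $W_0(E)-e^\epsilon W_1(E)$ is at least a positive constant times $\ell_0(E\mid0)$. By (11), it eventually exceeds $\delta=2e^{-L}$. ∎

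This completes the proofs of Theorems 2 and 3.

## 9 Related works

Sparse Vector originates with Dwork et al. [6]; the textbook version with square-root growth in $M$ resamples its threshold after every hit [7]. For one threshold sampled once, the pure bound $\kappa+2M\lambda$ appears in Lyu, Su and Li [11]. Zhu and Wang [12] give Rényi bounds for several hits, with a term that grows with the length of the stream. Our bounds do not depend on $N$.

The analyses of Between Thresholds in [1, 3] and in Hsu's thesis [9] shift the window by a whole unit and assume a gap. Lemma 6 corresponds to a shift of $\tanh(\lambda h)$, which vanishes as the window closes.

We do not rely on the proof in [1]. Its advanced composition step is stated for one-sided divergence bounds, and this form is not valid in general. For example, a point mass has one-sided loss $\epsilon$ against a coin that agrees with it with probability $e^{-\epsilon}$, yet $n$ copies have loss $n\epsilon$ surely. Later work states the principle for symmetric liftings [2]. Theorem 1 implies the main theorem of [1] as stated.

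The closest later work is that of Cohen and Lyu [4], sharpened by Liu et al. [10]. The view of a private test as an occasional, nearly fair coin, and the resulting count of about two coins per hit, come from [4]. That paper also treats the three-outcome test with a smaller gap than [3]. For $M\gg L$, our value of $\lambda_*$ is the one this count predicts, and the new part is the converse for a shared noisy threshold. For $M=O(L)$ the threshold noise matters, and its exact effect is the term $\kappa/\lambda$.

Lemmas 5 and 10 use the standard method of exponential supermartingales; see Howard et al. [8]. Zou [13] combines logarithmic derivatives of transcript probabilities with Laplace smoothing, for the different problem of offline query release.

## 10 Concluding remarks

We have determined the optimal noise and the optimal gap in the privacy theorem for $\mathsf{ASV}_{\mathrm{bt}}$, and shown that continuous noise removes the gap altogether.

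Some questions remain. Our lower bounds for approximate privacy are asymptotic in $\delta$, for fixed $\kappa<\epsilon$, and we do not have the exact privacy curve at finite parameters. The rate $\lambda_*$ is optimal for a theorem that covers all large gaps, but one prescribed narrow window may tolerate less noise. We have not shown that the gap in Proposition 9 is optimal. Finally, unlike the development in [1], our proofs are not machine-checked, and it would be interesting to express Lemma 4 as a rule of a relational program logic.

## Appendix: Omitted proofs

**Proof of Lemma 7.** Here $f(k)=\tanh(\lambda/2)e^{-\lambda|k|}$ and $P(h,x)=\sum_{|z|<h}f(z-x)$, where $z$ ranges over $h+\frac12+\mathbb Z$.

(a) By symmetry in $x$, it suffices to consider $x-1$. Put $\alpha=f(h-\frac12-x)$ and $\alpha'=f(h-\frac12+x)$. Then

$$P(h,x)-P(h-1,x)=\alpha+\alpha',\qquad P(h,x-1)-P(h,x)=f(h+\tfrac12-x)-\alpha'.$$

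The second quantity lies between $e^{-\lambda}\alpha-\alpha'$ and $e^\lambda\alpha-\alpha'$. Since $\alpha$ and $\alpha'$ are within a factor $e^{\lambda(2h-1)}$ of each other, its ratio to $\alpha+\alpha'$ lies in $[-e^{-\lambda}C_h,\ C_h]$.

(b) Let $g(z)=f(z-x)+f(z+x)$, so that $P(h,x)=\frac12\sum_{|z|<h}g(z)$. The function $g$ is proportional to

$$e^{-\lambda\max(|z|,|x|)}\cosh\big(\lambda\min(|z|,|x|)\big).$$

So $g(z)/\cosh(\lambda z)$ is nonincreasing in $|z|$. The terms with $|z|<h-1$ therefore carry at least as large a share of $\sum_{|z|<h}g(z)$ as they do of

$$\sum_{|z|<h}\cosh(\lambda z)=\frac{\sinh(\lambda h)}{\sinh(\lambda/2)}.$$

That share is $\sigma_h$.

(c) The miss probability is a sum of two tails. Moving either tail inward by one multiplies its mass by at most $e^\lambda$.

(d) We can write

$$C_h=\frac{e^{\lambda/2}\sinh\lambda h}{\cosh\lambda(h-\frac12)}=e^{\lambda/2}\Big(\cosh\tfrac\lambda2\,\tanh\lambda(h-\tfrac12)+\sinh\tfrac\lambda2\Big).$$

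The first form gives $C_h(1-\sigma_h)=2e^{\lambda/2}\sinh(\lambda/2)=\mu$. As a function of real $h$, the second form vanishes at $0$, increases to $e^\lambda$, and has derivative at most $\lambda e^\lambda$. The bound on $\sigma_h^{-1}$ holds because $e^{-z}\sinh(z)/z$ is decreasing. ∎

**Lemma 14.** *For $v>0$ and $g=MJ(v)$,*

$$\Pr[\mathrm{Poi}(M(1+v))<M]\ \ge\ \frac{e^{-(\sqrt g+1)^2}}{e\,(3+2g)}.$$

*Proof.* The probability equals

$$\int_{M(1+v)}^\infty\frac{t^{M-1}e^{-t}}{(M-1)!}\,dt,$$

and the integrand is decreasing on this range. Keep only the first interval of length $\sqrt M$, and put $v'=v+M^{-1/2}$. Using $M!\le e\sqrt M\,(M/e)^M$, the integral is at least $e^{-MJ(v')}/(e(1+v'))$.

Subadditivity of $\sqrt J$ and (3) give $\sqrt{MJ(v')}\le\sqrt g+1$. Finally, $v\le1+2J(v)$ gives $1+v'\le3+2g$. ∎
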